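\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\sub#1{\vspace{2mm}\noindent{\bf #1.}}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cT{\mathcal T}
\def\gl{\mathfrak{gl}}\def\la{\lambda}\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\Id{\operatorname{Id}}\def\sh{\operatorname{sh}}

\begin{document}

\title[Projective functors on parabolic category $\cO$]{Projective functors on parabolic category $\cO$: natural transformations and the indecomposability conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Stroppel classified the projective functors on parabolic category $\cO$ for $\gl_m\oplus\gl_n$ using Khovanov's diagram algebra. For every parabolic subalgebra of $\gl_N$ we determine the whole $2$-category of projective functors on the integral blocks. It is the quotient of the corresponding $2$-category for ordinary category $\cO$ by Tanisaki's ideal. We also find exactly the parabolic subalgebras for which indecomposable projective functors send irreducible modules to indecomposable modules or zero. The answer disproves a conjecture of Kildetoft and Mazorchuk, which first fails for $\gl_8$.
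\end{abstract}

\maketitle

\section{Introduction}

A \emph{projective functor} is a summand of the functor of tensoring with a finite dimensional module \cite{BG}. In \cite[Theorems 1.1--1.2]{BS3}, Brundan and Stroppel showed that the integral blocks of parabolic category $\cO$ for $\gl_m\oplus\gl_n\subset\gl_{m+n}$ are governed by generalised Khovanov algebras, and that the indecomposable projective functors between them correspond to crossingless matchings. Together with \cite[Theorem 4.11]{BS2}, this shows that such a functor sends each irreducible module to an indecomposable module or to zero.

The equivalence of categories has since been extended to all parabolic subalgebras of $\gl_N$; see e.g. \cite{HM}. Less is known about the functors. For the principal block they were classified up to isomorphism by Kildetoft and Mazorchuk \cite{KM}, extending \cite{St1}. The same paper conjectures that the statement about irreducible modules holds throughout category $\cO$ in type $A$ \cite[Conjecture 2]{KM}.

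This article has two aims. The first is to strengthen \cite[Theorem 1.2]{BS3} to a description of all projective functors \emph{and all natural transformations between them}, for every parabolic subalgebra and every integral block. The second is to find the exact range in which the statement about irreducible modules is true.

Let $\cO=\bigoplus_\nu\cO_\nu$ be the sum of the integral blocks of category $\cO$ for $\gl_N(\C)$. The singularity of $\cO_\nu$ is a Young subgroup $S_\nu\le S_N$. The principal block $\cO_0$ has irreducible modules $L_w$, projective covers $P_w$, and indecomposable projective functors $\theta_w$ with $\theta_wP_e\cong P_w$, for $w\in S_N$. Let $T_\nu:\cO_0\to\cO_\nu$ and $T^\nu:\cO_\nu\to\cO_0$ be the translations onto and out of the wall. If $F:\cO_\nu\to\cO_\kappa$ is an indecomposable projective functor then $T^\kappa FT_\nu\cong\theta_x$, where $x$ is the longest element of a double coset $S_\nu xS_\kappa$. We call $x$ the \emph{label} of $F$; it determines $F$.

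Fix a composition $\mu$ of $N$. Let $\cO^\mu=\bigoplus_\nu\cO^\mu_\nu$ be the parabolic category with Levi subalgebra $\gl_{\mu_1}\oplus\gl_{\mu_2}\oplus\cdots$, and write $F^\mu$ for the restriction of $F$ to $\cO^\mu$. The centre of $\cO_0$ is the coinvariant algebra $C$ of $S_N$. Let $I^\mu\subseteq C$ be \emph{Tanisaki's ideal}, generated by the elementary symmetric polynomials $e_r(x_{i_1},\dots,x_{i_k})$ in distinct variables with $r>k-\sum_{j>N-k}\mu'_j$.

We also need the Kazhdan--Lusztig basis $\{b_x\}$ of the Hecke algebra, normalised so that $b_s^2=(q+q^{-1})b_s$. Let $\chi_\la$ be the character afforded by a left cell of shape $\la$, let $\widetilde K_{\la\mu}(t)$ be the cocharge Kostka--Foulkes polynomial, and put $p_\nu:=\sum_{w\in S_\nu}q^{2\ell(w)}$.

\begin{Theorem}\label{A}
Let $F,G:\cO_\nu\to\cO_\kappa$ be projective functors.
\begin{itemize}
\item[(i)] Restriction $\Hom(F,G)\to\Hom(F^\mu,G^\mu)$ is surjective.
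\item[(ii)] The kernels of these maps form the $2$-ideal generated by $I^\mu\subseteq\End(\Id_{\cO_0})$.
\item[(iii)] If $F$ is indecomposable with label $x$, then $F^\mu$ is indecomposable when $\sh(x)\trianglerighteq\mu^+$ and zero otherwise. Every indecomposable projective functor on $\cO^\mu$ arises from a unique such $F$. Projective functors on $\cO^\mu$ are determined by their action on the Grothendieck group.
\item[(iv)] If $F$ and $G$ are indecomposable with labels $x$ and $y$, then for the grading defined in $\S$\ref{s2} we have
$$
\dim_q\Hom(F^\mu,G^\mu)=\frac1{p_\nu p_\kappa}\sum_{\la\vdash N}\widetilde K_{\la\mu}(q^2)\,\chi_\la(b_{x^{-1}}b_y).
$$
\end{itemize}
\end{Theorem}

For two-part $\mu$, part (iii) is the classification in \cite{BS3}. For the principal block it is the main theorem of \cite{KM}. The case $F=G=\Id$ is Brundan's description of the centre \cite{B1,B2} (see also \cite{St2}), which is our main input. The closest relative of (i) is the theorem of Mackaay and Savage that the Heisenberg category acts fully on modules over degenerate cyclotomic Hecke algebras \cite[Theorem 7.6]{MS}; we do not use it. The restriction to type $A$ is necessary, by \cite[Example 3.7(c)]{St1}.

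We turn to the effect of these functors on irreducible modules.

\begin{Theorem}\label{B}
The following are equivalent.
\begin{itemize}
\item[(a)] $FL$ is indecomposable or zero for every indecomposable projective functor $F$ and every irreducible $L\in\cO^\mu$.
\item[(b)] $N\le7$, or $\mu^+_1\ge N-3$, or $\mu^+_1+\mu^+_2\ge N-1$.
\end{itemize}
\end{Theorem}

The conjecture of Kildetoft and Mazorchuk is (a) for $\mu=(1^N)$. It was verified for $N\le6$ in \cite{CMZ} and for $N=7$ in \cite{CM1}; we use both results. Besides two-part $\mu$, it was also known for $\mu=(N-2,1,1)$ and $(N-3,2,1)$ \cite{CM2}. Theorem~\ref{B} adds all $\mu=(m,n,1)$ and $(N-3,1,1,1)$, and shows that for $N\geq 8$ no other $\mu$ can be added, up to reordering. The failure is explicit and unbounded.

\begin{Theorem}\label{C}
\begin{itemize}
\item[(i)] For $N=8$, the modules
$$\theta_{42638751}\,L_{75318642}\qquad\text{and}\qquad\theta_{51627384}\,L_{17582634}$$
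are decomposable.
\item[(ii)] If $N\ge8k$ and $\mu^+\trianglelefteq(N-4k,2k,2k)$, then there are $x\in S_N$ and an irreducible $L\in\cO_0^\mu$ such that $\theta_xL$ has at least $2^k$ indecomposable summands.
\end{itemize}
\end{Theorem}

Theorem~\ref{A} rests on the observation that the failure of each assertion is measured by a class function on $S_N$, which Brundan's theorem forces to vanish. This reduction to identity functors is in the spirit of the annular evaluation of Queffelec and Rose \cite{QR}. For Theorem~\ref{C} we use Schur--Weyl duality for level four \cite{BK2}. The decomposition comes from the splitting of $\C[t_1,t_2]/(t_1^2,t_2^2)$ into symmetric and antisymmetric parts, and the example was suggested by the phenomena in \cite{KS,L}. The positive half of Theorem~\ref{B} is a crystal argument resembling the use of star operations in Kazhdan--Lusztig theory.

\vspace{2mm}\noindent{\em Notation.}
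For a composition $\nu$, we write $\nu^+$ for its decreasing rearrangement and $\nu'$ for the transpose of $\nu^+$. The dominance order is $\trianglelefteq$ and $K_{\la\nu}$ is a Kostka number. Permutations are in one-line notation, and $\sh(w)$ is the Robinson--Schensted shape, so $\sh(e)=(N)$. Left and right cells are the fibres of the $Q$- and $P$-symbols.

\section{Projective functors and traces}\label{s2}

In this section we collect standard facts from \cite{BG,H,So} and prove the vanishing lemma behind Theorem~\ref{A}.

\sub{Blocks and translation}
We record an integral weight by the sequence $a\in\Z^N$ of coordinates of its $\rho$-shift, and write $L(a)$ and $P(a)$ for the irreducible module and its projective cover. They lie in $\cO_\nu$, where $\nu_i$ is the number of entries equal to $i$. The group $S_\nu$ is the stabiliser of the weakly decreasing sequence in this block; its longest element $w_\nu$ has length $d_\nu$. Let $u_a$ be the longest permutation carrying that sequence to $a$. Then
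\begin{equation}\label{wall}
T_\nu T^\nu\cong\Id^{\oplus|S_\nu|},\quad T^\nu T_\nu\cong\theta_{w_\nu},\quad T_\nu L_{u_a}\cong L(a),\quad T^\nu P(a)\cong P_{u_a},
\end{equation}
and $T_\nu$ kills all other $L_w$. The module $L_w$ lies in $\cO^\mu$ if and only if $w$ is shortest in its coset $(S_{\mu_1}\times S_{\mu_2}\times\cdots)w$; this forces $\sh(w)\trianglerighteq\mu^+$. Also $L(a)\in\cO^\mu$ if and only if $L_{u_a}\in\cO^\mu$.

Each projective functor $F$ has a biadjoint projective functor $F^*$, and is determined by its action on $K_0(\cO)$. The map $F\mapsto FP_e$ is a bijection on isomorphism classes between projective functors $\cO_0\to\cO_\nu$ and projective objects of $\cO_\nu$. The split Grothendieck ring of projective endofunctors of $\cO_0$ is $\Z S_N$, with $\theta_x$ corresponding to $b_x|_{q=1}$.

\sub{Soergel bimodules}
Grade $C$ so that $\deg x_i=2$, and put $C_\nu:=C^{S_\nu}=\End(\Id_{\cO_\nu})$. By \cite{So}, a projective functor $F:\cO_\nu\to\cO_\kappa$ corresponds to a $(C_\kappa,C_\nu)$-bimodule $B_F$. Natural transformations correspond to bimodule homomorphisms, composition to tensor product, and $T_\nu,T^\nu$ to restriction and induction along $C_\nu\subseteq C$.

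Give the bimodule $B_x$ of $\theta_x$ its self-dual grading, so that its class in the Hecke algebra is $b_x$. If $F$ has label $x$, grade $B_F$ so that $C\otimes_{C_\kappa}B_F\otimes_{C_\nu}C\cong B_x$. This grades $\Hom(F,G)$. By Theorem~\ref{A}(i)--(ii), the grading passes to $\Hom(F^\mu,G^\mu)$.

\sub{Traces}
By a \emph{trace} we mean a function $t$ assigning a rational number to the isomorphism class of each projective endofunctor of each $\cO_\nu$, which is additive on direct sums and satisfies $t(FG)=t(GF)$ for all $F:\cO_\kappa\to\cO_\nu$ and $G:\cO_\nu\to\cO_\kappa$.

\begin{Lemma}\label{trace}
A trace which vanishes on every $\Id_{\cO_\nu}$ is zero.
\end{Lemma}

\begin{proof}
On endofunctors of $\cO_0$, the trace is a linear form on $\Z S_N$ vanishing on commutators, so it is a class function. The class of $\theta_{w_\nu}$ is $\sum_{w\in S_\nu}w$, and
$$t(\theta_{w_\nu})=t(T_\nu T^\nu)=|S_\nu|\,t(\Id_{\cO_\nu})=0.$$
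So our class function is orthogonal to the permutation characters of all Young subgroups. These span the class functions, hence it is zero. Finally, for an endofunctor $F$ of $\cO_\nu$ we have $|S_\nu|\,t(F)=t(FT_\nu T^\nu)=t(T^\nu FT_\nu)=0$.
\end{proof}

Our traces come from the adjunction isomorphisms
\begin{equation}\label{rot}
\Hom(\Id,FG)\cong\Hom(F^*,G)\cong\Hom(\Id,GF).
\end{equation}
These are given by composing with units and counits. So they commute with restriction to $\cO^\mu$ and preserve every $2$-ideal.

\section{Natural transformations}

In this section we prove Theorem~\ref{A}.

\sub{Centres}
We use the following results from \cite[Theorem 2]{B1} and \cite[Main Theorem]{B2}. The restriction map from $C_\nu$ to the centre $Z(\cO^\mu_\nu)$ is surjective, $\dim Z(\cO^\mu_\nu)$ is the rank of $K_0(\cO^\mu_\nu)$, and for the principal block the kernel is $I^\mu$. The graded multiplicity of the Specht module $S^\la$ in $C/I^\mu$ is $\widetilde K_{\la\mu}(q^2)$; see \cite{GP}.

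Let $I_\nu$ be the kernel of $C_\nu\to Z(\cO^\mu_\nu)$, and $J$ the $2$-ideal generated by $I^\mu$. Everything in $J$ restricts to zero on $\cO^\mu$. Let $\Delta_\nu\in C$ be the product of the positive roots of $S_\nu$.

\begin{Lemma}\label{centre}
For $f\in C_\nu$, the conditions $f\in I_\nu$, $f\Delta_\nu\in I^\mu$ and $f\in J$ are equivalent. Moreover,
\begin{equation}\label{znu}
q^{2d_\nu}\dim_qZ(\cO_\nu^\mu)=\sum_\la\widetilde K_{\la\mu}(q^2)K_{\la'\nu}.
\end{equation}
\end{Lemma}

\begin{proof}
The Demazure operator $\partial:C\to C_\nu$ of $w_\nu$ is a Frobenius form with $\partial(\Delta_\nu)=|S_\nu|$, and dual bases for it satisfy $\sum_jg_jg_j^*=\Delta_\nu$.

Consider $\Id\to T^\nu T_\nu\to T^\nu T_\nu\to\Id$, where the maps are $1\mapsto\sum_j g_j\otimes g_j^*$, then $T^\nu fT_\nu$, then multiplication. The composite is $f\Delta_\nu$. So $f\in I_\nu$ implies $f\Delta_\nu\in I^\mu$.

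For $g\in C$, consider $\Id\to T_\nu T^\nu\to T_\nu T^\nu\to\Id$, where the maps are the inclusion $C_\nu\subseteq C$, then $T_\nu gT^\nu$, then $\partial$. The composite is $\partial(g)$. So $f\Delta_\nu\in I^\mu$ implies $f=\partial(f\Delta_\nu)/|S_\nu|\in J$. This in turn implies $f\in I_\nu$.

The $S_\nu$-anti-invariants of $C$ are $C_\nu\Delta_\nu$. Hence multiplication by $\Delta_\nu$ identifies $C_\nu/I_\nu$ with the anti-invariants of $C/I^\mu$. As the anti-invariants of $S^\la$ have dimension $K_{\la'\nu}$, we get \eqref{znu}.
\end{proof}

\sub{Proof of Theorem~\ref{A}}
For a projective endofunctor $E$ of $\cO_\nu$, let $r_E:\Hom(\Id,E)\to\Hom(\Id,E^\mu)$ be restriction. By \eqref{rot}, the functions
$$E\mapsto\dim\operatorname{coker}r_E,\qquad E\mapsto\dim\ker r_E-\dim J(\Id,E)$$
are traces. They vanish on identity functors, by Brundan's theorem and Lemma~\ref{centre}. So they are zero by Lemma~\ref{trace}. Taking $E=F^*G$ and using adjunction gives (i) and (ii). Applying Lemma~\ref{trace} in the same way to the difference of the two sides gives
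\begin{equation}\label{ungraded}
\dim\Hom(F^\mu,G^\mu)=\operatorname{tr}\big(F^*G\text{ acting on }K_0(\cO^\mu_\nu)\big).
\end{equation}

For (iii), part (i) shows that $\End(F^\mu)$ is a quotient of the finite dimensional local algebra $\End(F)$. So $F^\mu$ is indecomposable or zero, and by Krull--Schmidt every indecomposable projective functor on $\cO^\mu$ is of this form.

The $S_N$-module $\Q\otimes K_0(\cO_0^\mu)$ is induced from a sign representation. Its constituents are the specialisations of the $\chi_\la$ with $\la\trianglerighteq\mu^+$. The two-sided cell order is given by dominance \cite{Ge}, so the annihilator of this module has basis $\{b_x|_{q=1}:\sh(x)\ntrianglerighteq\mu^+\}$. Hence $\theta_x^\mu=0$ for these $x$, and the other $\theta^\mu_x$ act on $K_0(\cO_0^\mu)$ by linearly independent operators. By \eqref{wall}, $F^\mu=0$ if and only if $(T^\kappa FT_\nu)^\mu=0$, and a linear relation among the classes of the $F^\mu$ gives one among the classes of the $(T^\kappa FT_\nu)^\mu$. This proves (iii).

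For (iv), define a $\Z[q^{\pm1}]$-linear form $\tau$ on the Hecke algebra by $\tau(b_x):=\dim_q\Hom(\Id,\theta_x^\mu)$. For a simple reflection $s$, the bimodule $B_s$ is self-adjoint with adjunctions of degree zero. So $\tau(b_sh)=\tau(hb_s)$ for all $h$, and $\tau=\sum_\la\omega_\la\chi_\la$ for some $\omega_\la\in\Q(q)$.

Now $B_{w_\nu}$ is $C\otimes_{C_\nu}C$ with $1\otimes1$ in degree $-d_\nu$. The unit $\Id\to T^\nu T_\nu$ has degree $2d_\nu$ before this shift, and $C$ is free over $C_\nu$ of graded rank $p_\nu$. So adjunction gives
$$\tau(b_{w_\nu})=q^{d_\nu}p_\nu\dim_qZ(\cO^\mu_\nu).$$
On the other hand, $q^{d_\nu}p_\nu^{-1}b_{w_\nu}$ is an idempotent on which $\chi_\la$ takes the value $K_{\la'\nu}$. Comparing with \eqref{znu} and inverting the Kostka matrix, we get $\omega_\la=\widetilde K_{\la\mu}(q^2)$. Two more applications of adjunction finish the proof:
$$\tau(b_{x^{-1}}b_y)=\dim_q\Hom(\theta_x^\mu,\theta_y^\mu)=p_\nu p_\kappa\dim_q\Hom(F^\mu,G^\mu).\eqno\qed$$

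\section{Schur--Weyl duality and a decomposable translate}\label{s4}

Tensoring with the natural module $V$ and with its dual gives functors $\bigoplus_i\cF_i$ and $\bigoplus_i\cE_i$. On classes of Verma modules, $\cE_i$ changes one entry $i+1$ to $i$ in all possible ways, and $\cF_i$ does the reverse. These functors are biadjoint and have divided powers, with $\cE_i^r\cong(\cE_i^{(r)})^{\oplus r!}$; see \cite[$\S$7.4]{CR}.

In this section $N=8$, and we write a block as $(\nu_1,\nu_2,\nu_3,\nu_4)$.

\sub{The functor}
Put $\nu:=(2,2,2,2)$, $\kappa:=(4,2,2,0)$ and
$$\Theta:=\cE_1\cE_3\cE_2^{(2)}\cE_1\cE_3:\cO_\nu\to\cO_\kappa.$$

\begin{Lemma}\label{tight}
The functor $\Theta$ is indecomposable, with label $42638751$.
\end{Lemma}

\begin{proof}
Classes of projective functors form the Schur algebra, which is also the convolution algebra of invariant constructible functions on pairs of partial flags \cite{BLM}. The class of $\cE_i^{(r)}$ is that of the correspondence which enlarges the $i$th subspace by $r$ dimensions. By \cite{BG} and the Kazhdan--Lusztig conjecture, the indecomposable functors are those whose classes come from intersection cohomology complexes of orbit closures.

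Fix a flag $V_2\subset V_4\subset V_6\subset\C^8$, with subscripts indicating dimensions. The class of $\Theta$ is that of the direct image of the constant sheaf under the map $(U_3,U_7,W_4,W_6)\mapsto(W_4,W_6)$, defined on the variety
$$V_2\subset U_3\subset V_4\subset W_6\subset U_7,\qquad V_6\subset U_7,\qquad U_3\subset W_4\subset W_6.$$
Choosing $U_3,U_7,W_6,W_4$ in turn shows that this variety is smooth and projective of dimension $1+1+2+2=6$.

In a fibre, $U_3=V_4\cap W_4$ unless $W_4=V_4$, and $U_7=V_6+W_6$ unless $W_6=V_6$. So the fibre is a point, except that it is $\mathbb P^1$ where exactly one of $W_4=V_4$, $W_6=V_6$ holds, and $\mathbb P^1\times\mathbb P^1$ where both hold. These loci have codimension $3$ and $6$ in the image. The map is therefore a small resolution, and $\Theta$ is indecomposable.

It follows that $\Theta$ sends the dominant Verma module $P(4,4,3,3,2,2,1,1)$ to an indecomposable projective $P(a)$. Here $a$ is the lexicographically smallest sequence in the Verma flag, namely $(1,3,2,3,1,2,1,1)$. The label is $u_a=42638751$.
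\end{proof}

\sub{The Schur functor}
Let $H_d$ be the degenerate affine Hecke algebra, with generators $x_1,\dots,x_d,s_1,\dots,s_{d-1}$. For a finite dimensional module, the \emph{multiplicity} of a word $i_1\cdots i_d$ is the dimension of the simultaneous generalised eigenspace of $x_1,\dots,x_d$ for these eigenvalues. We write $\circ$ for the induction product. We use the following facts from \cite[Chapters 3--5 and 9]{K}.
\begin{itemize}
\item The Mackey theorem holds, and characters multiply by shuffling.
\item Duality preserves characters and reverses the order of induction products.
\item (Kato's theorem) There is a unique irreducible $H_d$-module with word $i^d$, namely the $d$-fold product of one dimensional $H_1$-modules.
\item The $i$-restriction functors satisfy the Serre relations on the Grothendieck group.
\end{itemize}

Take $\mu=(2,2,2,2)$ and $\iota=(2,1,2,1,2,1,2,1)$. Let $\gamma$ be a block with $\gamma_i=0$ for $i\leq0$, and suppose that the component $\cT_\gamma$ of $L(\iota)\otimes V^{\otimes d}$ in $\cO^\mu_\gamma$ is non-zero. By \cite{BK2} and \cite[Theorems 3.6--3.7]{BK3}, $\cT_\gamma$ is projective in $\cO^\mu$, and $\End(\cT_\gamma)^{\rm op}$ is the corresponding block of $H_d/\langle(x_1-2)^4\rangle$. The quotient functors $\pi:=\Hom(\cT_\gamma,?)$ intertwine $\cE_i$ and $\cF_i$ with $i$-restriction and $i$-induction. For $\gamma=\nu$ we have $d=8$, and the block consists of the modules whose words are rearrangements of $11222233$. For $\gamma=\kappa$ we have $d=2$ and the only word is $22$.

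Let $D_-$ and $D_+$ be the one dimensional $H_2$-modules with words $21$ and $23$, and put
$$A:=D_-\circ D_-,\qquad B:=D_+\circ D_+,\qquad M:=A\circ B.$$
The characters of $A$ and $B$ are $4[2211]+2[2121]$ and $4[2233]+2[2323]$.

\begin{Lemma}\label{simple}
The module $M$ is irreducible, and $(x_1-2)^4M=0$.
\end{Lemma}

\begin{proof}
The Mackey filtration of the restriction of $M$ to $H_1\otimes H_7$ has four sections, and $x_1$ acts as $2$ on each. This gives the second statement.

Let $m(\cdot)$ denote multiplicities in a subquotient $S$ of $M$. Then $m$ vanishes on any word having a prefix in which fewer than half of the letters are $2$. By the Serre relations, $k\mapsto m(u\,2^k\,j\,2^{r-k}\,v)$ is an affine function of $k\in\{0,\dots,r\}$ for $j\in\{1,3\}$. If it is zero at $k=0$ and positive at $k=1$, it is therefore positive at $k=r$. Applying this with $u=2121$, then $u=21$, then $u$ empty, we see that positivity of $m$ passes along the chain
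$$21212323\ \Rightarrow\ 21212233\ \Rightarrow\ 21222133\ \Rightarrow\ 22221133.$$
Symmetrically, $m(23232121)>0$ implies that $m(22221133)=m(22223311)>0$.

By Frobenius reciprocity, every irreducible quotient of $M$ contains the word $21212323$. By duality, every irreducible submodule contains $23232121$. So all of them contain $22221133$. This word has multiplicity $4\cdot4\cdot\binom42=96$ in $M$. By Kato's theorem, its multiplicity in any module is divisible by $4!\,2!\,2!=96$. So exactly one composition factor of $M$ contains it. That factor is both the head and the socle of $M$ and occurs once, so it equals $M$.
\end{proof}

Hence $M\cong\pi L$ for an irreducible module $L\in\cO^\mu_\nu$.

\begin{Theorem}\label{example}
The module $\Theta L$ is decomposable.
\end{Theorem}

\begin{proof}
If $0\ne Q\subseteq\Theta L$ then $\Theta^*Q$ surjects onto $L$. As $\pi$ commutes with $\Theta^*$, this forces $\pi Q\ne0$. The same holds for quotients of $\Theta L$. Since $\pi$ is a quotient functor, we deduce that $\End(\Theta L)\cong\End(\pi\Theta L)$. So it suffices to decompose the $H_2$-module $\pi\Theta L$.

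Restrict $M$ to $H_2^{\otimes4}$, and let $M'$ be the summand on which the four pairs of eigenvalues are $\{2,2\},\{1,3\},\{2,2\},\{1,3\}$. We regard $M'$ as a module over the first copy of $H_2$, and compute it in two ways.

First, $M'$ is a sum of four modules $\cE_i\cE_j\cE_2^2\cE_k\cE_lM$ with $\{i,j\}=\{k,l\}=\{1,3\}$. Hence $M'\cong(\pi\Theta L)^{\oplus8}$.

Second, apply the Mackey theorem to $A\circ B$. Each pair $\{1,3\}$ takes one letter from $A$ and one from $B$. The first pair $\{2,2\}$ must do the same, since no word of $A$ starts with $1$ and no word of $B$ starts with $3$. So only one section of the Mackey filtration contributes. It is induced from the polynomial subalgebra acting on $X\otimes Y$, where $X$ is the $2121$-eigenspace of $A$ and $Y$ is the $2323$-eigenspace of $B$. Viewing $X$ and $Y$ as two dimensional $H_1$-modules through $x_1$, we get $M'\cong(X\circ Y)^{\oplus8}$. By Krull--Schmidt,
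$$\pi\Theta L\cong X\circ Y.$$

Let $e:=(1+s_1)/2$ and $Z:=\C[x_1,x_2]^{S_2}$, so that $eH_2e\cong Z$. The irreducible module with word $22$ is the regular representation of $S_2$, so $e$ does not kill it. Multiplication by $e$ is therefore fully faithful on modules whose only word is $22$. As $eH_2=e\C[x_1,x_2]$, it sends $X\circ Y$ to the $Z$-module $X\otimes Y$.

If $x_1$ acts as a scalar on $X$ or on $Y$, this $Z$-module is clearly decomposable. Otherwise it is $\C[t_1,t_2]/(t_1^2,t_2^2)$ with $t_j=x_j-2$, and
$$\langle1,\ t_1+t_2,\ t_1t_2\rangle\oplus\langle t_1-t_2\rangle$$
is a decomposition into $Z$-submodules.
\end{proof}

\begin{Corollary}\label{first}
The module $\theta_{42638751}L_{75318642}$ is decomposable.
\end{Corollary}

\begin{proof}
Write $L=T_\nu L_y$ with $L_y\in\cO^\mu_0$. By Lemma~\ref{tight}, $\theta_{42638751}L_y\cong T^\kappa\Theta L$, which is decomposable as $T^\kappa$ is faithful.

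It remains to identify $y$. The functor $\cE_1^{(2)}\cE_3^{(2)}T_\nu$ is translation onto the wall $(4,0,4,0)$, as one sees by applying it to $P_e$. It does not kill $L_y$, since $M$ contains the word $22221133$. So $y$ is decreasing on positions $1,\dots,4$ and on positions $5,\dots,8$. As $L_y\in\cO^\mu$, the value $2j-1$ precedes $2j$ for each $j$. This forces $y=75318642$.
\end{proof}

\section{Indecomposability}

In this section we prove Theorems~\ref{B} and~\ref{C}.

\sub{Reductions}
Let $f(x,y)$ be the number of indecomposable summands of $\theta_xL_y$. We use the following known facts.
\begin{itemize}
\item[(F1)] $f(x,y)=f(y^{-1}w_0,w_0x^{-1})$, by Koszul--Ringel duality; see \cite[Theorem 16]{M} and \cite[$\S$3.1]{CMZ}.
\item[(F2)] $f(x,y)$ depends only on the right cell of $x$ and the left cell of $y$ \cite[Proposition 2]{CMZ}.
\item[(F3)] $f(x,y)\le1$ if $x=w_\nu$ for some $\nu$, or if $\sh(x)=\sh(y)$; see \cite[$\S$5]{KM} and \cite[$\S$3.3]{CMZ}.
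\item[(F4)] $f(x,y)\le1$ if $N\le7$; see \cite{CMZ,CM1} and also \cite{KoM}.
\item[(F5)] If $f(x,y)\ne0$ then $x^{-1}\le_Ly$ \cite[(1)]{KM}. In particular, $\sh(x)\trianglerighteq\sh(y)$ and every left descent of $x$ is a right descent of $y$.
\end{itemize}
The next lemma is a variant of the results of \cite[$\S$5]{CMZ}.

\begin{Lemma}\label{levi}
If $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$ lie in a Young subgroup $W=S_{N_1}\times\cdots\times S_{N_k}$, then $f(x,y)=\prod_jf(x_j,y_j)$.
\end{Lemma}

\begin{proof}
The Soergel modules for $z\in W$, and the action on them of $\theta_s$ for $s\in W$, are the same for $\gl_N$ as for the Levi subalgebra. So $\Hom(\bigoplus_{z\in W}P_z,?)$ is a quotient functor onto the principal block of the Levi subalgebra. It sends $\theta_xL_y$ to the outer tensor product of the $\theta_{x_j}L_{y_j}$. If $L_z$ lies in the head or socle of $\theta_xL_y$, then $[\theta_{x^{-1}}L_z:L_y]\ne0$. Hence $P_z$ is a summand of $\theta_xP_y$, and $z\in W$. The quotient functor therefore preserves $\End(\theta_xL_y)$.
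\end{proof}

\begin{Lemma}\label{hook}
If $\sh(y)=(N-3,1,1,1)$ and $y$ has three consecutive right descents $i,i+1,i+2$, then $f(x,y)\le1$ for all $x$.
\end{Lemma}

\begin{proof}
By (F2) we may assume that $y$ is the reversal of the interval $[i,i+3]$ and that $x$ is an involution. Suppose $f(x,y)\ne0$. By (F5), $x$ is increasing on $[1,i]$ and on $[i+3,N]$, and has an increasing subsequence of length $N-3$.

The points of $[1,i]$ moved by $x$ form an interval $[i-p+1,i]$ and are all moved up. Those of $[i+3,N]$ form an interval $[i+3,i+2+r]$ and are all moved down. An increasing subsequence omits a point from each $2$-cycle, so $p,r\le3$. If $p=r=3$ then $x$ acts on $[i-2,i+5]$ as $67845123$, and every increasing subsequence omits at least five points, which is impossible. So $x$ and $y$ are supported on an interval of size at most $7$. Now apply Lemma~\ref{levi} and (F4).
\end{proof}

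\sub{Crystal moves}
The functors $\cE_i,\cF_i$ make the sequences $b\in\Z^N$ into a crystal, with $\eps_i(b)=\max\{r:\cE_i^rL(b)\ne0\}$. It is a tensor power of the natural crystal \cite[Chapter 4]{BK1}. So the component containing $b$ is the crystal of semistandard tableaux of shape $\la(b):=\sh(u_b)'$. If $r=\eps_i(b)$, then $\cE_i^{(r)}L(b)\cong L(b^+)$, where $b^+$ is the top of the $i$-string through $b$; see \cite[$\S$5]{CR}.

For $b$ in the block $\nu$, put $t_i(b):=\nu_i+\eps_i(b)$. This is constant along the $i$-string, and
\begin{equation}\label{t}
\max(\nu_i,\nu_{i+1})\le t_i(b)\le\min(\nu_i+\nu_{i+1},\la(b)_1).
\end{equation}
When $\nu_i,\nu_{i+1}>0$, we say that $b$ \emph{fuses at $i$} if $t_i(b)=\nu_i+\nu_{i+1}$. This means that $L(b)$ survives translation to the wall on which these two parts are merged. Thus $u_b$ has a corresponding run of $\nu_i+\nu_{i+1}-1$ consecutive right descents.

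Let $\theta_b:\cO_\nu\to\cO_0$ be the projective functor with $\theta_b^*P_e\cong P(b)$. By \eqref{wall}, $\theta_bT_\nu\cong\theta_{u_b^{-1}}$. So for $c$ in the same block as $b$ we have
$$M(b,c):=\theta_bL(c)\cong\theta_{u_b^{-1}}L_{u_c}.$$

\begin{Lemma}\label{move}
If $t_i(b)>t_i(c)$ then $M(b,c)=0$. If $t_i(b)=t_i(c)$ then $M(b,c)$ is unchanged when $b$ and $c$ are moved simultaneously along their $i$-strings.
\end{Lemma}

\begin{proof}
Let $r:=\eps_i(b)$. The multiplicity of $P(a)$ in $\cF_i^{(r)}P(b^+)$ is $[\cE_i^{(r)}L(a):L(b^+)]$. For $\eps_i(a)\le r$ this equals $\delta_{a,b}$. Hence $\theta_{b^+}\cE_i^{(r)}$ is the direct sum of $\theta_b$ and some functors $\theta_a$ with $\eps_i(a)>r$.

If $\eps_i(c)<r$ then $\cE_i^{(r)}L(c)=0$, which proves the first statement. If $\eps_i(c)=r$ then the first statement shows that each of these $\theta_a$ kills $L(c)$. So $M(b,c)\cong M(b^+,c^+)$, which gives the second.
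\end{proof}

\begin{Proposition}\label{positive}
If $\sh(y)_1\ge N-3$ or $\sh(y)_1+\sh(y)_2\ge N-1$, then $f(x,y)\le1$ for all $x$.
\end{Proposition}

\begin{proof}
Put $\la:=\sh(y)'$. The hypothesis gives $\la_1+\la_2\le5$, and either $\la_1\le3$ or $\la=(4,1^{N-4})$. Call a pair $(b,c)$ in a block $\nu$ \emph{bad} if $\la(c)=\la$ and $M(b,c)$ is decomposable. We must show that there are no bad pairs.

\vspace{1mm}\noindent{\em Step one: properties of a bad pair.}
By (F5) we have $\nu^+\trianglelefteq\la(b)\trianglelefteq\la$. If $\la(b)=\nu^+$ then $u_b$ lies in the left cell of $w_\nu$. So (F2) and (F3) show that both inequalities are strict. In particular, $\la(b)_1\le3$. We claim also that:
\begin{itemize}
\item[(1)] $u_c$ does not have three consecutive right descents;
\item[(2)] $u_c$ does not have two disjoint pairs of consecutive right descents;
\item[(3)] $t_i(c)\le3$ for all $i$.
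\end{itemize}
Property (1) holds because $\la_1\le3$, or by Lemma~\ref{hook}. Given (1), property (2) holds because $\la_1+\la_2\le5$. For (3), we may assume by \eqref{t} that $\la=(4,1^{N-4})$ and $t_i(c)=4$. If $\nu_i+\nu_{i+1}=4$ then $c$ fuses at $i$, contradicting (1). Otherwise $\nu^+\trianglerighteq(3,2,1^{N-5})$, and no partition lies strictly between $\nu^+$ and $\la$, again a contradiction.

\vspace{1mm}\noindent{\em Step two: the tableau of $b$.}
Choose a bad pair with $\sum_i\nu_i^2$ maximal. View $b$ as a semistandard tableau, and let $A_i\subseteq\{1,2,3\}$ be the set of columns containing the entry $i$, so $|A_i|=\nu_i$. Call $A_i$ \emph{initial} if it equals $\{1,\dots,\nu_i\}$. Call two sets \emph{nested} if one contains the other.

As $\la(b)\ne\nu^+$, there is a least $k$ such that $A_k$ is not initial. Then $a\notin A_k$ and $a+1\in A_k$ for some $a$. Column $a$ must contain more entries less than $k$ than column $a+1$ does, so $\{1,\dots,a\}$ occurs among the earlier sets. Hence there is a greatest $j<k$ such that $A_j$ and $A_k$ are not nested. Every $A_i$ with $j<i<k$ is nested with both $A_j$ and $A_k$, and equal to neither.

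\vspace{1mm}\noindent{\em Step three: making $A_j$ and $A_k$ adjacent.}
Suppose that $A_i$ and $A_{i+1}$ are nested and distinct. By the signature rule, $t_i(b)=\max(\nu_i,\nu_{i+1})$, and passing to the other end of the $i$-string interchanges the two sets. By Lemma~\ref{move}, this interchange produces another bad pair unless $t_i(c)>t_i(b)$, in which case we say that it is \emph{blocked}. By \eqref{t} and (3), a blocked interchange has $\{\nu_i,\nu_{i+1}\}=\{1,2\}$, with $c$ fusing at $i$.

Move $A_j$ to the right by such interchanges, until it is next to $A_k$ or is blocked, say at $i$. In the latter case move $A_k$ to the left. Interchanges at positions $l\ge i+2$ do not affect the fact that $c$ fuses at $i$. So $A_k$ cannot be blocked at a position $l\ge i+2$, by (2), nor at $l=i+1$, by (1). In either case we reach a bad pair, with the same $\sum\nu_i^2$, in which some $A_i$ is initial and is not nested with $A_{i+1}$.

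\vspace{1mm}\noindent{\em Step four: the contradiction.}
The columns in $A_i\setminus A_{i+1}$ now lie to the left of those in $A_{i+1}\setminus A_i$. So the signature rule gives $t_i(b)=|A_i\cup A_{i+1}|$. For non-nested subsets of $\{1,2,3\}$ this equals $\min(3,\nu_i+\nu_{i+1})$, which is at least $t_i(c)$. By Lemma~\ref{move} we have $t_i(b)=t_i(c)$, and $(b^+,c^+)$ is bad. In its block, the parts $\nu_i,\nu_{i+1}$ are replaced by $|A_i\cup A_{i+1}|$ and $|A_i\cap A_{i+1}|$. This strictly increases $\sum\nu_i^2$, contradicting maximality.
\end{proof}

\sub{Proof of Theorems~\ref{B} and~\ref{C}}
The first module in Theorem~\ref{C}(i) is decomposable by Corollary~\ref{first}. Applying (F1) to it gives $f(x',y')\ge2$ for $x'=51627384$ and $y'=17582634$. This proves (i).

For (ii), note that $\sh(y')=(4,2,2)$. Take $x=(x',\dots,x',e)$ and $y=(y',\dots,y',e)$ in $S_8^k\times S_{N-8k}$. Then $f(x,y)\ge2^k$ by Lemma~\ref{levi}, and $\sh(y)=(N-4k,2k,2k)$. As this dominates $\mu^+$, there is a semistandard tableau of this shape and content $\mu$. Let $z$ be the element of the left cell of $y$ whose $P$-symbol is the standardisation of that tableau. Then $L_z\in\cO^\mu_0$, and $f(x,z)=f(x,y)$ by (F2). This proves Theorem~\ref{C}.

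If Theorem~\ref{B}(b) fails, then $N\ge8$ and $\mu^+\trianglelefteq(N-4,2,2)$. So (a) fails by Theorem~\ref{C}(ii).

Conversely, assume (b). Let $L\in\cO^\mu_\nu$ be irreducible, and let $F:\cO_\nu\to\cO_\kappa$ be indecomposable with label $x$. Then $L=T_\nu L_y$ with $\sh(y)\trianglerighteq\mu^+$, and $T^\kappa FL\cong\theta_xL_y$. This module is indecomposable or zero by (F4) or Proposition~\ref{positive}. Hence so is $FL$.\qed

\section{Application to Khovanov's diagram algebra}

We end by returning to the setting of \cite{BS3}, where $\mu=(m,n)$. For blocks $\Gamma,\Delta$ and a proper $\Delta\Gamma$-matching $t$, let $K^t_{\Delta\Gamma}$ be the geometric bimodule. Let $t^*$ denote the mirror image of $t$.

\begin{Corollary}
Let $s$ and $t$ be proper $\Delta\Gamma$-matchings. Every bimodule homomorphism $K^s_{\Delta\Gamma}\to K^t_{\Delta\Gamma}$ is induced by a natural transformation between projective functors on the ordinary category $\cO$. If closing up $s^*t$ in an annulus produces $c$ contractible and $r$ non-contractible circles, then
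$$\dim\Hom(K^s_{\Delta\Gamma},K^t_{\Delta\Gamma})=2^c\binom{r}{(r+m-n)/2}.$$
\end{Corollary}

\begin{proof}
By \cite[Theorems 1.1--1.2]{BS3}, these homomorphisms are the natural transformations between the corresponding projective functors on $\cO^\mu$. So the first statement follows from Theorem~\ref{A}(i).

For the second, compute the trace in \eqref{ungraded} in the basis of standard modules, using \cite[Theorem 4.5]{BS2}. It counts the orientations of the annular closure in which the number of $\vee$'s minus the number of $\wedge$'s on the number line of $\Gamma$ is $m-n$. A contractible circle contributes $0$ to this difference in both of its orientations, while a non-contractible circle contributes $\pm1$.
\end{proof}

\end{document}
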